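\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TTT}{\mathbb{T}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the absence of deviation resonances]{A short proof that the Giulietti--Liverani horocycle flows on the two-torus have no deviation resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Baladi's theorem that the Giulietti--Liverani transfer operator of a $C^r$ Anosov diffeomorphism of the two-torus has no resonance of modulus at least one other than $e^{h_{top}}$. A first order Taylor expansion at each periodic point shows that the $n$th flat trace is $e^{nh_{top}}$, up to an exponentially small error. The one estimate needed is a sum rule for periodic multipliers, which we prove by bounded distortion on an interval. As a by-product, for every $r>1$ the dynamical determinant is holomorphic, with a single zero, in a disc of radius strictly larger than one.
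\end{abstract}
\maketitle

\section{Introduction}

\subsection{The expansion of Giulietti and Liverani}

Let $F$ be a $C^r$ Anosov diffeomorphism of $\TTT^2$, with $r>1$, which preserves an orientation of its stable bundle $E^s$, and put $\lambda=e^{h_{top}(F)}$. Moving at unit speed along the stable leaves defines a uniquely ergodic flow $h^t$. For large $r$, Giulietti and Liverani \cite{GL} expanded the integrals $\int_0^Tf(h^t(x))\,dt$ in terms of the eigenvalues, or \emph{resonances}, of a transfer operator $\widetilde\LL$. The resonance $\lambda$ gives the linear term. Any other resonance $\rho$ with $|\rho|\ge1$, called a \emph{deviation resonance}, would allow a term of order $T^{\log|\rho|/\log\lambda}$, up to powers of $\log T$.

Baladi \cite[Theorem 2.1]{Ba} proved that deviation resonances never occur. She deduced, for large $r$, that smooth observables of zero average have bounded ergodic integrals, and that the measure of maximal entropy mixes at a rate smaller than $1/\lambda$ \cite[Corollaries 2.3 and 2.5]{Ba}.

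\subsection{Earlier proofs and the present one}

The proof in \cite{Ba} writes the Artin--Mazur zeta function of $F$ in terms of six dynamical determinants of a three-dimensional extension of $F$. Each of them is controlled through the spectrum of a transfer operator on an anisotropic Banach space. Butterley, Kiamari and Liverani \cite[\S5]{BKL} gave another proof, for $C^\infty$ maps, using anisotropic spaces of forms and their cohomology; see Galli \cite{Ga} for higher dimensions. The arguments of Forni \cite{Fo} (by cohomology) and of Carrand \cite{Ca} (by the Denjoy--Koksma inequality, after an idea of Ghazouani) are more elementary. They leave a logarithmic error in the ergodic integrals, and they do not exclude resonances of modulus one.

We prove the whole of Baladi's theorem, unit circle included, by estimating the flat traces of $\widetilde\LL$ directly. Suppose that $DF^n$ has eigenvalues $a\in(0,1)$ and $1/b$ at a fixed point of $F^n$. This point contributes $1+a+b+O(a^2+b^2)$ to the $n$th trace. Let $\sigma=\pm1$ be the degree of $F$. Up to exponentially small errors, the sums over all the fixed points are
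\[
\sum 1=\lambda^n-1-\sigma^n,\qquad \sum a=1,\qquad \sum b=\sigma^n .
\]
They add up to $\lambda^n$, and the theorem follows.

The first identity is the count for the linear model. The other two are a single statement, Lemma~\ref{sumrule}, applied to $F^{-1}$ and to $F$. We prove it from two textbook facts, the existence of a Markov partition and the regularity of stable holonomy. The assertion on the determinant thus needs no anisotropic space, no auxiliary determinant, no SRB measure or entropy formula, and no case distinction. The theorem of Baladi and Tsujii \cite{BT} is used once, as in \cite{Ba}, to restate that assertion in terms of eigenvalues.

\begin{remark}[Sources]
The idea of playing the topological count of periodic points against one contribution from $F$ and one from $F^{-1}$ is Baladi's. Reading off the leading resonance from the first term of a trace is standard (see e.g.\ \cite[\S3]{Hu}); we keep the next term as well. Lemma~\ref{sumrule} is not new. It is a form of the sum rule of Hannay and Ozorio de Almeida \cite{HO,PS}, and it also follows from thermodynamic formalism \cite{Bo,PP}. Our proof of it combines Doeblin's coupling argument (see e.g.\ \cite{Zw}) with Ruelle's device \cite{Ru} of testing a transfer operator on cylinders.
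\end{remark}

\section{Statement of the theorem}\label{statement}

For two sequences, we write $u_n\approx v_n$ if $u_n-v_n=O(\theta^n)$ for some $\theta<1$. The letter $C$ denotes constants independent of $n$. Fix $\kappa<1$ such that the norms of $DF^n|_{E^s}$ and $DF^{-n}|_{E^u}$ are at most $C\kappa^n$. For $x\in\Fix F^n$, define the real numbers
\[
a=a_n(x)=DF^n|_{E^s(x)},\qquad b=b_n(x)=DF^{-n}|_{E^u(x)} .
\]
Then $a$ and $|b|$ lie in $(0,1)$, and both are at most $C\kappa^n$.

\subsection{The periodic points of $F$}

By the Franks--Manning theorem \cite[Theorem 18.6.1]{KH}, a homeomorphism conjugates $F$ to a hyperbolic matrix $A\in GL_2(\mathbb Z)$. It sends stable and unstable leaves to those of $A$. Since $F$ preserves the orientation of $E^s$, the eigenvalues of $A$ are $1/\lambda$ and $\sigma\lambda$, where $\sigma=\det A$. Hence $b_n(x)$ has sign $\sigma^n$, and
\begin{equation}\label{count}
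\#\Fix F^n=|\det(\Id-A^n)|=(\lambda^n-\sigma^n)(1-\lambda^{-n})\approx\lambda^n-1-\sigma^n .
\end{equation}

\subsection{The operator $\widetilde\LL$ and its determinant}

We follow \cite[\S2]{Ba}. Let $\Omega^s_+$ be the set of unit tangent vectors $(x,v)$ in the positive half of a closed stable cone field. On this set, consider
\[
\tilde F(x,v)=\Bigl(F(x),\frac{DF_xv}{\|DF_xv\|}\Bigr),\qquad
\tilde g(x,v)=\|DF_x^{-1}v\|,\qquad
\widetilde\LL\varphi=(\tilde g\varphi)\circ\tilde F^{-1}.
\]
The flat traces\footnote{The matrix $D\tilde F^{-n}$ is block triangular. If $r<2$, its off-diagonal block need not exist, but only the diagonal blocks enter \eqref{defdet}.} and the dynamical determinant are
\begin{equation}\label{defdet}
t_n=\sum_{\tilde x\in\Omega^s_+\cap\Fix\tilde F^n}
\frac{\prod_{k=0}^{n-1}\tilde g(\tilde F^k\tilde x)}{|\det(\Id-D\tilde F^{-n}(\tilde x))|},
\qquad
d_{\tilde F,\tilde g}(z)=\exp\Bigl(-\sum_{n\ge1}t_n\frac{z^n}n\Bigr).
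\end{equation}

\subsection{Zeroes and eigenvalues}\label{dictionary}

Let $\widetilde\BB$ be the Baladi--Tsujii space, and let $\tilde\rho_{BT}\le\lambda$ be the strict upper bound for the essential spectral radius, both as chosen in \cite[\S2.3]{Ba}. We do not need their definitions, only the general correspondence \cite[Theorems 1.1 and 1.5, \S2]{BT} which is part of the setting of \cite[\S\S2.3--2.4]{Ba}:

\smallskip
\emph{There is $Q<\tilde\rho_{BT}$ such that the essential spectral radius of $\widetilde\LL$ on $\widetilde\BB$ is at most $Q$, and $d_{\tilde F,\tilde g}$ extends holomorphically to $|z|<1/Q$. Its zeroes there are the inverses of the eigenvalues of modulus larger than $Q$, the order of a zero being the algebraic multiplicity.}

\subsection{The result}

\begin{theorem}[No deviation resonances]\label{main}
Let $r>1$, and let $F$ be a $C^r$ Anosov diffeomorphism of $\TTT^2$ which preserves the orientation of $E^s$. There is $\theta\in(0,1)$ such that $t_n=\lambda^n+O(\theta^n)$. Consequently:
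\begin{enumerate}
\item[(i)] The determinant $d_{\tilde F,\tilde g}$ extends holomorphically to $|z|<1/\theta$. In this disc, and a fortiori in the closed disc $|z|\le\min\{1,\tilde\rho_{BT}^{-1}\}$, it vanishes only at $1/\lambda=e^{-h_{top}(F)}$, and this zero is simple.
\item[(ii)] The spectrum of $\widetilde\LL$ on $\widetilde\BB$ in the region $|\rho|>\max\{\theta,Q\}$, and a fortiori in the region $|\rho|\ge\max\{1,\tilde\rho_{BT}\}$, is reduced to the simple eigenvalue $\lambda$.
\end{enumerate}
\end{theorem}

The two ``a fortiori'' statements make up \cite[Theorem 2.1]{Ba}.

\section{Proof of Theorem~\ref{main}}

The following lemma is proved right after the theorem. It makes no assumption on orientations.

\begin{lemma}[Sum rule]\label{sumrule}
Every $C^r$ Anosov diffeomorphism $F$ of $\TTT^2$, with $r>1$, satisfies $\sum_{x\in\Fix F^n}|b_n(x)|\approx1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
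The fixed points of $\tilde F^n$ in $\Omega^s_+$ are the pairs $(x,v^s)$, where $x\in\Fix F^n$ and $v^s$ is the positive unit vector of $E^s(x)$. For $v^u\in E^u(x)$ we have
\[
DF_x^{-n}(v^s+v^u)=a^{-1}(v^s+ab\,v^u).
\]
So the numerator in \eqref{defdet} is $1/a$, and the eigenvalues of $D\tilde F^{-n}$ are $1/a$ and $b$ on the base and $ab$ on the fibre. The contribution of $x$ to $t_n$ is therefore
\[
\frac{1/a}{(1/a-1)(1-b)(1-ab)}=\frac1{(1-a)(1-b)(1-ab)}=1+a+b+O(a^2+b^2).
\]
Sum over $x\in\Fix F^n$. Lemma~\ref{sumrule} for $F^{-1}$ gives $\sum a\approx1$, and for $F$ it gives $\sum b=\sigma^n\sum|b|\approx\sigma^n$. In particular $\sum(a^2+b^2)\le C\kappa^n\sum(a+|b|)\approx0$. With \eqref{count}, we get
\[
t_n\approx(\lambda^n-1-\sigma^n)+1+\sigma^n=\lambda^n .
\]
Choose $\theta<1$ with $t_n-\lambda^n=O(\theta^n)$. In the identity
\[
d_{\tilde F,\tilde g}(z)=(1-\lambda z)\exp\Bigl(-\sum_{n\ge1}(t_n-\lambda^n)\frac{z^n}n\Bigr),
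\]
the series converges for $|z|<1/\theta$. This proves (i), and (ii) follows by \S\ref{dictionary}.
\end{proof}

For the lemma, we use the usual expanding interval map obtained by collapsing the stable fibres of a Markov partition. Its phase space is a finite disjoint union $I$ of compact intervals $I_i$, of total length one. Its inverse branches are $C^1$ embeddings $\psi_{ij}:I_j\to I_i$, one for each allowed pair $(i,j)$. A \emph{word} of length $|w|=n$ is a string $w=w_0\dots w_n$ whose consecutive pairs are allowed. It is \emph{closed} if $w_0=w_n$. Put
\[
\psi_w=\psi_{w_0w_1}\circ\dots\circ\psi_{w_{n-1}w_n},\qquad I_w=\psi_w(I_{w_n}).
\]
We need three standard properties, which are checked in Appendix~\ref{app}.
\begin{enumerate}
\item[(M1)] For each $n$, the intervals $I_w$ with $|w|=n$ cover $I$ and have disjoint interiors. For all large $n$, any symbol is joined to any symbol by a word of length $n$.
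\item[(M2)] There are $K,\alpha>0$ such that, for every word $w$, we have $|\psi_w'|\le C\kappa^{|w|}$ and $|\psi_w'(y)|\le e^{K|y-y'|^\alpha}|\psi_w'(y')|$ for all $y,y'$.
\item[(M3)] If $y_w\in I_w$ denotes the fixed point of $\psi_w$ for a closed word $w$, then
\[
\sum_{x\in\Fix F^n}|b_n(x)|\approx Z_n:=\sum_{w\text{ closed},\ |w|=n}|\psi_w'(y_w)| .
\]
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{sumrule}]
Let $P$ be the operator which pushes forward densities on $I$:
\[
P^nf(y)=\sum_{|w|=n,\ w_n=j}|\psi_w'(y)|\,f(\psi_w(y)),\qquad y\in I_j .
\]
It preserves integrals, by (M1). Let $\DD_L$ be the set of functions $f\ge0$ on $I$, of integral one, such that $f(y)\le e^{L|y-y'|^\alpha}f(y')$ whenever $y$ and $y'$ lie in the same $I_i$. The elements of $\DD_L$ are uniformly bounded, and each of them is at least $e^{-L}$ on some $I_i$.

\smallskip
\emph{Step 1: $P^n$ forgets the initial density.}
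Fix a large $N$. For $f\in\DD_{4K}$, property (M2) gives $P^Nf\in\DD_{K+4K(C\kappa^N)^\alpha}\subset\DD_{2K}$, and (M1) gives
\[
P^Nf\ge2c:=e^{-4K}\min_{|w|=N}\inf|\psi_w'|>0\quad\text{on all of } I .
\]
For $t\ge2c$, the quantity $\log(t-c)$ is a $2$-Lipschitz function of $\log t$. Hence $P^Nf=c+(1-c)f_1$ with $f_1\in\DD_{4K}$. The constant $c$ cancels in differences. By induction, $P^{kN}f-P^{kN}1$ is therefore $(1-c)^k$ times a difference of two elements of $\DD_{4K}$. Since $P$ is bounded for the supremum norm,
\begin{equation}\label{forget}
\sup_I|P^nf-P^n1|\le C(1-c)^{n/N}\qquad\text{for all } f\in\DD_{4K},\ n\ge1 .
\end{equation}

\emph{Step 2: Cut each closed word in half.}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. For a word $v$ of length $m$, let $f_v$ be equal to $|\psi_v'|/|I_v|$ on $I_{v_m}$, and to zero elsewhere. Then $f_v\in\DD_K\subset\DD_{4K}$. Since $I_v\subset I_{v_0}$, the chain rule gives
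\[
\int_{I_v}P^{n-m}f_v=\sum_w\frac1{|I_v|}\int_{I_v}|\psi_w'| ,
\]
where $w$ runs over the closed words of length $n$ which begin with $v$. For such a word, $y_w$ lies in $I_v$, and $|I_v|\le C\kappa^m$. So, by (M2), the average of $|\psi_w'|$ over $I_v$ equals $|\psi_w'(y_w)|$ up to a factor $1+O(\kappa^{\alpha m})$. Summing over $v$, and then using \eqref{forget} and (M1), we find
\[
Z_n=\bigl(1+O(\kappa^{\alpha m})\bigr)\sum_{|v|=m}\int_{I_v}P^{n-m}f_v\approx\int_IP^{n-m}1=1 .
\]
The lemma follows from (M3).
\end{proof}

\begin{remark}[The linear case]
If $F=A$, then $a=\lambda^{-n}$ and $b=\sigma^n\lambda^{-n}$ at each of the $\lambda^n(1-a)(1-b)$ fixed points of $F^n$. Thus $t_n=\lambda^n/(1-\sigma^n\lambda^{-2n})$ and $d_{\tilde F,\tilde g}(z)=\prod_{j\ge0}(1-\sigma^j\lambda^{1-2j}z)$. For $\sigma=1$, this is the formula in \cite[\S3]{Ba}.
\end{remark}

\appendix
\section{Properties of the interval map}\label{app}

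We quote two classical facts on a $C^r$ Anosov diffeomorphism $F$ of $\TTT^2$, with $r>1$.

\smallskip
\emph{Markov partition} (\cite{AW,Ad}, transported by the conjugacy; see also \cite[Chapter 3]{Bo}). The torus is a finite union of small closed rectangles $R_i$ with disjoint interiors, each bounded by two stable and two unstable arcs, with the following properties. Call $(i,j)$ allowed if $F(\operatorname{int}R_i)$ meets $\operatorname{int}R_j$, and let $W^s_i(x)$, $W^u_i(x)$ be the stable and unstable fibres of $R_i$ through $x$. For $(i,j)$ allowed and $x\in R_i\cap F^{-1}R_j$,
\begin{equation}\label{markov}
F(W^s_i(x))\subset W^s_j(Fx),\qquad F(W^u_i(x))\supset W^u_j(Fx).
\end{equation}
The subshift of allowed bi-infinite sequences is mixing. It codes $F$: every point has at least one and boundedly many codes, and exactly one if its orbit avoids the boundaries of the rectangles.

\smallskip
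\emph{Holonomy} (\cite[Chapter III, \S3]{Ma}; see also \cite{PR}). For some $\alpha>0$, the function $\log\|DF|_{E^u}\|$ is $\alpha$-H\"older, and the stable holonomies $h$ between unstable fibres of a rectangle are $C^1$ diffeomorphisms, with $\log|h'|$ uniformly bounded in $C^\alpha$.

\smallskip
Let $I_i$ be an unstable fibre of $R_i$, parametrised by arclength, with the metric scaled so that $\sum|I_i|=1$. Let $p_i:R_i\to I_i$ be the projection along stable fibres. By \eqref{markov}, for each allowed pair the relation $\psi_{ij}\circ p_j\circ F=p_i$ on $R_i\cap F^{-1}R_j$ defines a map $\psi_{ij}:I_j\to I_i$. For fixed $i$, these sets $R_i\cap F^{-1}R_j$ are unions of stable fibres, they cover $R_i$, and their interiors are disjoint. So their projections $I_{ij}$ tile $I_i$. Property (M1) follows by induction, and from mixing of the subshift.

Let $w$ be a word of length $n$. Take $x$ with $F^kx\in R_{w_k}$ for $0\le k\le n$, and put $J=W^u_{w_n}(F^nx)$. By \eqref{markov}, we have $F^{-k}J\subset W^u_{w_{n-k}}(F^{n-k}x)$ for $0\le k\le n$, and hence
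\begin{equation}\label{branch}
\psi_w=p_{w_0}\circ F^{-n}\circ(p_{w_n}|_J)^{-1}.
\end{equation}
The two outer maps are holonomies. The middle one has derivative at most $C\kappa^n$ in modulus along $J$. Between two points of $J$ at distance $\delta$, the logarithm of this modulus varies by at most $C\sum_{k\ge0}(\kappa^k\delta)^\alpha$. This proves (M2).

A closed word $w$ of length $n$, repeated periodically, codes a point $x\in\Fix F^n$. For this $x$, formula \eqref{branch} is a $C^1$ conjugacy between $\psi_w$ and $F^{-n}|_J$. So $\psi_w$ has the unique fixed point $y_w=p_{w_0}(x)$, and $|\psi_w'(y_w)|=|b_n(x)|$. Conversely, if the orbit of $x\in\Fix F^n$ avoids the boundaries, then its code is unique, hence $n$-periodic, and $x$ comes from exactly one closed word of length $n$. The boundaries lie in finitely many stable and unstable leaves, and each leaf carries at most one periodic point. So only finitely many periodic orbits meet the boundaries. They contribute to each sum in (M3) a bounded number of terms, each at most $C\kappa^n$. This proves (M3).

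\end{document}
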